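\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\argmax}{\operatorname{argmax}}
\newcommand{\dd}{\,\mathrm d}

\title{Extremal Rationalizable Actions in Large Games:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balbus, Greinecker, Reffett, and Wo\'zny have shown that in a large Bayesian game with strategic complementarities, the greatest and the least interim correlated rationalizable actions form interim Bayes-Nash equilibria. We give a short, self-contained proof. It needs no fixed-point characterization of rationalizability and no closedness or measurability of the sets that survive each round of elimination. In consequence, the theorem holds on arbitrary measurable type spaces.
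\end{abstract}

\section{Introduction}

An equilibrium prediction presumes that agents know how others behave. A rationalizable prediction presumes only common belief in rationality, and is usually much weaker. Under strategic complementarities, however, the two give the same bounds on behavior. This discovery of \citet{MR} underlies much of the work on global games, where the population is often a continuum; see \citet{MS}.

\citet*{BGRW}, henceforth BGRW, establish the result for large games with general higher-order beliefs. They carry the interim correlated rationalizability of \citet*{DFM} over to distributional games in the style of \citet{MC}. Their main result, Theorem 2 in their paper, says that the greatest and the least rationalizable actions form Bayes-Nash equilibria. Their proof has three stages. They show that each round of elimination preserves upper hemicontinuity. They deduce, by compactness of a space of measures over measures, that the rationalizable correspondence is a fixed point of elimination; this is their Theorem 1. Finally, they compare conjectures in a stochastic order on measures over measures, once for the finite rounds and once more for the fixed point.

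We prove the main result without the first two stages, and we reduce the third to a single pointwise inequality. Integrated, the inequality says that the join of an action surviving round $m+1$ with a best reply to the greatest survivors of round $m$ is again such a best reply. It follows that the greatest survivors of each round are best replies to those of the round before. They decrease to a limit, which is an equilibrium by dominated convergence. Since an equilibrium is never eliminated, the limit is rationalizable. We never take a limit of correlated conjectures, so the type space, which is compact metrizable in BGRW, needs no topology.\bigskip

Several of the ideas are classical. Following the extremal survivors down to an equilibrium is the plan of \citet{MR}, and monotone iteration of best replies goes back to \citet{T79} and \citet{Vives}. The exchange of a meet for a join in our inequality is that of \citet{T78}. \citet{VZ} iterates best replies on general type spaces with finitely many players, and \citet*{BDRW} construct extremal equilibria of large games with differential information. For finite games, \citet{CL} prove a version of the theorem that allows for cursed players. The relation between the greatest survivors of consecutive rounds already appears inside the proof of Lemma 6 of BGRW. Our contribution is to obtain this relation without their preparatory results, to observe that it suffices for the theorem, and to settle measurability in a few elementary lines.

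\section{Preliminaries}

The set $\Delta(Y)$ of probability measures on a measurable space $Y$ carries the smallest $\sigma$-algebra that makes all evaluations $p\mapsto p(E)$ measurable. Products and subsets carry the product and trace $\sigma$-algebras. For a measurable map $f$, the map $p\mapsto p\circ f^{-1}$ is then measurable. If $f:Z\times Y\to\mathbb R$ is measurable and each $f(z,\cdot)$ is bounded, then $(z,p)\mapsto\int f(z,y)\dd p(y)$ is measurable. This is clear for indicators of rectangles, and follows in general from the monotone class theorem and truncation.

We say that $p\in\Delta(Y)$ is \emph{supported on} an arbitrary set $G\subseteq Y$ if $p(E)=1$ for every measurable $E\supseteq G$. For measurable $G$, this just means $p(G)=1$. A measurable condition that holds throughout $G$ then holds $p$-almost surely. The image of a probability measure under a measurable map with values in $G$ is supported on $G$.

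Given a Borel probability measure $\nu$ on a Polish space $C$, let $\Delta_\nu(C\times Y)$ consist of the members of $\Delta(C\times Y)$ whose $C$-marginal is $\nu$. For compact metrizable $Y$, we give this set the topology of weak convergence. It is then compact metrizable by Prohorov's theorem, and its Borel $\sigma$-algebra is the one defined above \citep[Proposition 7.25]{BS}.

\section{Large Bayesian games}

The fundamentals are those of BGRW. \emph{Characteristics} lie in a Polish space $C$ and have population distribution $\nu$. \emph{Actions} lie in a compact metric space $(A,d)$, and \emph{states of nature} in a compact metrizable space $S$. A player with characteristic $c$ chooses from a nonempty compact set $\mc A(c)\subseteq A$, and the correspondence $\mc A$ is upper hemicontinuous. The \emph{payoff function}
\[v:C\times A\times S\times\Delta_\nu(C\times A)\to\mathbb R\]
is continuous. By compactness, it is bounded for each fixed $c$.

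A \emph{type space} consists of a nonempty measurable space $T$ of states of the world and measurable maps $\sigma:T\to S$ and $\tau:T\to\Delta_\nu\big(C\times\Delta(T)\big)$. At $t$, the state of nature is $\sigma(t)$, and characteristics and beliefs are distributed according to $\tau(t)$. BGRW treat the case in which $T$ is compact metrizable and both maps are continuous. We write $X=C\times\Delta(T)$, and $x$ always stands for the pair $(c,\beta)$.

\section{Interim correlated rationalizability}

Let $\mc R:X\to2^A$ be any correspondence. Let $\mc D_{\mc R}(t)$ be the set of $\kappa\in\Delta_\nu(X\times A)$ that have $X$-marginal $\tau(t)$ and are supported on the graph of $\mc R$. These describe what a population obeying $\mc R$ might do at $t$. Payoffs depend on $\kappa$ through its $C\times A$-marginal $\phi(\kappa)$.

An \emph{$\mc R$-conjecture} for the belief $\beta$ is a probability measure $\mu$ on $T\times\Delta_\nu(X\times A)$ that has $T$-marginal $\beta$ and is supported on the graph of $\mc D_{\mc R}$. Let $\Gamma\mc R(x)$ be the set of actions that maximize
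\[a\mapsto\int v\big(c,a,\sigma(t),\phi(\kappa)\big)\dd\mu(t,\kappa)\]
over $\mc A(c)$ for some $\mc R$-conjecture $\mu$ for $\beta$. Put
\[\mc S_0(x)=\mc A(c),\qquad \mc S_{m+1}=\Gamma\mc S_m,\qquad \mc S(x)=\bigcap_m\mc S_m(x).\]
The members of $\mc S(x)$ are the \emph{interim correlated rationalizable} actions at $x$. Since $\Gamma$ preserves pointwise inclusion and $\mc S_1\subseteq\mc S_0$, the sequence $\langle\mc S_m\rangle$ is decreasing.

\begin{remark}
BGRW write $\mc S_{\mc D_{\mc R}}$ for $\Gamma\mc R$ and define it when the graphs involved are measurable. In that case our notion of support is the usual one, so our $\mc S$ is theirs.
\end{remark}

\section{Strategic complementarities and extremal equilibria}

From now on, $A$ is a lattice under an order $\succeq$, with continuous join and meet. The order is closed, because $a\succeq b$ means $a\vee b=a$. For $\lambda,\lambda'\in\Delta_\nu(C\times A)$, write $\lambda\succeq\lambda'$ if $\int h\dd\lambda\geq\int h\dd\lambda'$ for all bounded measurable $h:C\times A\to\mathbb R$ that are nondecreasing in the action. With BGRW, we assume for all $c\in C$, $s\in S$, and $a,b\in A$:
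\begin{itemize}
\item[(i)] If $a,b\in\mc A(c)$, then $a\vee b$ and $a\wedge b$ belong to $\mc A(c)$.
\item[(ii)] $v(c,a,s,\lambda)-v(c,a\wedge b,s,\lambda)\leq v(c,a\vee b,s,\lambda)-v(c,b,s,\lambda)$ for all $\lambda$.
\item[(iii)] If $a\succeq b$, then $v(c,a,s,\lambda)-v(c,b,s,\lambda)$ is nondecreasing in $\lambda$.
\end{itemize}

A \emph{strategy profile} is a measurable map $\zeta:X\to A$ with $\zeta(x)\in\mc A(c)$ for all $x$. Let $\zeta[t]\in\Delta_\nu(C\times A)$ be the image of $\tau(t)$ under $x\mapsto\big(c,\zeta(x)\big)$. The payoffs against $\zeta$ and the best replies to $\zeta$ are
\[U_\zeta(x,a)=\int v\big(c,a,\sigma(t),\zeta[t]\big)\dd\beta(t),\qquad \mc B_\zeta(x)=\argmax_{\mc A(c)}U_\zeta(x,\cdot).\]
The function $U_\zeta$ is measurable in $x$ by Section 2, and continuous in $a$ by dominated convergence. Real functions on $X\times A$ with these two properties are called \emph{Carath\'eodory}. The profile $\zeta$ is an \emph{(interim) Bayes-Nash equilibrium} if $\zeta(x)\in\mc B_\zeta(x)$ for every $x\in X$.

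\begin{theorem}\label{main}
Each set $\mc S(x)$ has a greatest element $\bigvee\mc S(x)$ and a least element $\bigwedge\mc S(x)$. The maps $\bigvee\mc S$ and $\bigwedge\mc S$ are Bayes-Nash equilibria, and every Bayes-Nash equilibrium lies between them.
\end{theorem}

The complete proof is in the Appendix.

\section{Example: Rationalizability without a closed graph}

The upper hemicontinuity that we dispense with can actually fail. Take $C=[0,1]$, $A=\{0,1\}$, $v(c,a,s,\lambda)=a$, and a one-point type space. Let $\mc A(0)=\{0,1\}$ and $\mc A(c)=\{0\}$ for $c>0$. All assumptions hold. Yet for $m\geq1$ we have $\mc S_m(0,\beta)=\{1\}$ and $\mc S_m(c,\beta)=\{0\}$ for $c>0$, so neither $\mc S_m$ nor $\mc S$ has a closed graph. The first stage of the argument of BGRW should therefore be read with $\mc A$ continuous, which their Remark 1 arranges by refining the topology of $C$. Our proof needs no such adjustment.

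\section{Discussion}

The proof in BGRW rests on their Lemmas 1, 2, 5, and 6 and their Theorem 1. It calls on compactness of the space of conjectures, the Portmanteau theorem, the coupling characterization of stochastic dominance of \citet*{KKO}, regular conditional probabilities, two results of \citet{T78}, and a measurable selection lemma of \citet{VZ}. The proof below has two lemmas. Beyond the facts in Section 2, which make expected payoffs well defined and measurable, it uses compactness of $A$ and dominated convergence.

Three choices account for the difference. First, we compare payoffs before integrating. The upper bound depends on the state of the world alone, so a conjecture never has to be disintegrated or ranked against another. Second, we prove that the limit is an equilibrium before proving that it is rationalizable. An equilibrium supplies its own conjecture, so none has to be extracted by compactness. Third, we ask for measurability only of the greatest survivor, which is the unique zero of an explicit Carath\'eodory function.

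We neither use nor reprove the identity $\mc S=\Gamma\mc S$ from Theorem 1 of BGRW. It is not needed even if one prefers to define rationalizability as the largest fixed point of $\Gamma$, which is the union of all $\mc R$ with $\mc R\subseteq\Gamma\mc R$. That union lies in $\mc S$ by induction and contains every equilibrium by Lemma \ref{round}(a). So it has the same greatest and least elements as $\mc S$.

\section{Appendix: Proofs}

The first lemma describes one round of elimination.

\begin{lemma}\label{round}
Let $\mc R:X\to2^A$, and let $\zeta$ be a strategy profile with $\zeta(x)\in\mc R(x)$ for all $x$.
\begin{itemize}
\item[(a)] $\mc B_\zeta(x)\subseteq\Gamma\mc R(x)$ for all $x$.
\item[(b)] Suppose that $\zeta(x)$ is the greatest element of $\mc R(x)$ for all $x$. Then $a\vee b\in\mc B_\zeta(x)$ whenever $a\in\Gamma\mc R(x)$ and $b\in\mc B_\zeta(x)$.
\end{itemize}
\end{lemma}

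\begin{proof}
(a) The image $\kappa_t$ of $\tau(t)$ under $x\mapsto\big(x,\zeta(x)\big)$ lies in $\mc D_{\mc R}(t)$, depends measurably on $t$, and has $\phi(\kappa_t)=\zeta[t]$. So the image of $\beta$ under $t\mapsto(t,\kappa_t)$ is an $\mc R$-conjecture for $\beta$, and expected payoffs under it are $U_\zeta(x,\cdot)$.

(b) If $\kappa\in\mc D_{\mc R}(t)$, then $a'\preceq\zeta(x')$ for $\kappa$-almost all $(x',a')$, where $x'=(c',\beta')$. For bounded measurable $h$ nondecreasing in the action, this gives
\[\int h\dd\phi(\kappa)=\int h(c',a')\dd\kappa\leq\int h\big(c',\zeta(x')\big)\dd\kappa=\int h\dd\zeta[t].\]
Thus $\phi(\kappa)\preceq\zeta[t]$. By (ii) and then (iii), every $(t,\kappa)$ in the graph of $\mc D_{\mc R}$ satisfies
\[
\begin{split}
&v\big(c,a,\sigma(t),\phi(\kappa)\big)-v\big(c,a\wedge b,\sigma(t),\phi(\kappa)\big)\\
&\qquad\leq v\big(c,a\vee b,\sigma(t),\zeta[t]\big)-v\big(c,b,\sigma(t),\zeta[t]\big).
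\end{split}
\]
Integrate against an $\mc R$-conjecture for $\beta$ under which $a$ is optimal. The left side has a nonnegative integral, since $a\wedge b\in\mc A(c)$. The right side depends only on $t$, so its integral is $U_\zeta(x,a\vee b)-U_\zeta(x,b)$. Hence $a\vee b\in\mc A(c)$ does at least as well against $\zeta$ as the best reply $b$.
\end{proof}

The second lemma takes the place of the measurable maximum theorem and of \citet[Lemma 19]{VZ}. Its conclusion is known, and zero sets of Carath\'eodory functions are a standard device; see \citet[Chapter 18]{AB}. We prove it directly.

\begin{lemma}\label{top}
Let $u$ be Carath\'eodory, and suppose that $\mc B(x)=\argmax_{\mc A(c)}u(x,\cdot)$ is closed under joins for every $x$. Then $\mc B(x)$ has a greatest element $g(x)$, and $g$ is a strategy profile.
\end{lemma}

\begin{proof}
The set $\mc B(x)$ is nonempty and compact. Its closed subsets $\{a\in\mc B(x)\mid a\succeq b\}$, for $b\in\mc B(x)$, have the finite intersection property. Their common point is $g(x)$.

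Say that a Carath\'eodory function $\ell\geq0$ \emph{describes} the nonempty sets $\mc K(x)$ if $\mc K(x)=\{a\in A\mid\ell(x,a)=0\}$ for all $x$. In that case, $x\mapsto\max_{\mc K(x)}f(x,\cdot)$ is measurable for every Carath\'eodory $f$. Indeed, for a countable dense set $A_0\subseteq A$ and any $r\in\mathbb R$,
\begin{equation}\label{zero}
\max_{a\in\mc K(x)}f(x,a)\geq r\quad\Longleftrightarrow\quad\inf_{a\in A_0}\Big[\ell(x,a)+\big(r-f(x,a)\big)^+\Big]=0,
\end{equation}
since both sides say that the continuous function in brackets has a zero in the compact space $A$. Now the sets $\mc A(c)$, $\mc B(x)$, and $\{g(x)\}$ are described in turn by
\begin{align*}
\ell_0(x,a)&=d\big(a,\mc A(c)\big),\\
\ell_1(x,a)&=\ell_0(x,a)+\Big|u(x,a)-\max_{b\in\mc A(c)}u(x,b)\Big|,\\
\ell_2(x,a)&=\ell_1(x,a)+\max_{b\in\mc B(x)}d(a\vee b,a).
\end{align*}
All three are continuous in $a$, the last by uniform continuity of the join. The function $\ell_0$ is measurable in $x$, because upper hemicontinuity makes each set $\{c\mid d(a,\mc A(c))\leq r\}$ closed. Then \eqref{zero} with $\ell_0$ shows that $\ell_1$ is measurable in $x$, and \eqref{zero} with $\ell_1$ shows that $\ell_2$ is. Finally, \eqref{zero} with $\ell_2$ shows that $x\mapsto d\big(g(x),F\big)$ is measurable for every nonempty closed $F\subseteq A$. So $g$ is measurable.
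\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Reversing the order on $A$ reverses the order on $\Delta_\nu(C\times A)$ and preserves (i)--(iii). It is therefore enough to treat greatest elements.

We claim that each $\mc S_m(x)$ has a greatest element $\zeta_m(x)$, that $\zeta_m$ is a strategy profile, and that
\begin{equation}\label{step}
\zeta_{m+1}(x)\in\mc B_{\zeta_m}(x)\qquad\text{for all }x.
\end{equation}
Lemma \ref{top} with $u=0$ provides $\zeta_0$. Given $\zeta_m$, apply Lemma \ref{round} with $\mc R=\mc S_m$. By (a) and (b), the sets $\mc B_{\zeta_m}(x)$ are closed under joins, so their greatest elements form a strategy profile $\zeta_{m+1}$ by Lemma \ref{top}. By (a), $\zeta_{m+1}(x)\in\mc S_{m+1}(x)$. By (b), every $a\in\mc S_{m+1}(x)$ satisfies $a\vee\zeta_{m+1}(x)\in\mc B_{\zeta_m}(x)$, and hence $a\preceq\zeta_{m+1}(x)$. This proves the claim.

Since the sets $\mc S_m(x)$ decrease, so do the actions $\zeta_m(x)$. As the order is closed, each cluster point of this sequence lies below all its terms, and hence below every other cluster point. By compactness, the sequence converges to some $\zeta(x)\in\mc A(c)$. Being a pointwise limit of measurable maps, $\zeta$ is a strategy profile.

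Dominated convergence under $\tau(t)$ shows that $\zeta_m[t]\to\zeta[t]$ weakly for every $t$. Continuity of $v$ and dominated convergence under $\beta$ then show that $U_{\zeta_m}(x,a_m)\to U_\zeta(x,a)$ whenever $a_m\to a$. By \eqref{step}, for every $b\in\mc A(c)$,
\[U_\zeta\big(x,\zeta(x)\big)=\lim_m U_{\zeta_m}\big(x,\zeta_{m+1}(x)\big)\geq\lim_m U_{\zeta_m}(x,b)=U_\zeta(x,b).\]
So $\zeta$ is a Bayes-Nash equilibrium.

Every equilibrium is a selection of $\mc S_0$. By Lemma \ref{round}(a), an equilibrium that is a selection of $\mc S_m$ is also a selection of $\mc S_{m+1}$. Hence every equilibrium is a selection of $\mc S$, and in particular $\zeta(x)\in\mc S(x)$. Any $a\in\mc S(x)$ satisfies $a\preceq\zeta_m(x)$ for all $m$, and so $a\preceq\zeta(x)$. Thus $\zeta(x)$ is the greatest element of $\mc S(x)$, and $\zeta$ lies above every equilibrium.
\end{proof}

\end{document}
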